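\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title{Haar-type systems of arbitrary order\\ in Besov function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $m,d\ge1$ we construct an orthonormal system of locally supported $C^{m-2}$ splines of total degree $m-1$ on the unit cube $I^d$. We decide when it is a conditional or unconditional Schauder basis in the Besov space $B^s_{p,q,m}(I^d)$ defined by $m$-th order differences, in the whole range $0<p,q<\infty$, $0<s<m-1+1/p$. This extends Oswald's theorem on the Haar system from $m=1$ to every order, and answers his question about spline bases for $m\le s<m-1+1/p$. For $m=1$ we also find all enumerations of the Haar system that are Schauder bases on the critical line $s=d(1/p-1)$.
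\end{abstract}

\section{Introduction}\label{sec1}
Splines are a traditional source of Schauder bases in spaces of smooth functions. The Haar system serves for Besov spaces of small smoothness, and splines of higher order are used beyond that, see \cite{Ro,Tr78,CF} and the monograph \cite{Tr10}. For $0<p<1$ one has to distinguish the Fourier-analytic Besov spaces from the spaces $B^s_{p,q,m}(I^d)\subset L_p(I^d)$, $I=[0,1]$, defined by the modulus of smoothness of order $m$. We study the latter for
\begin{equation}\label{PR}
0<p,q<\infty,\qquad 0<s<m-1+1/p .
\end{equation}
For $p\le1$ the upper bound on $s$ is no restriction, since beyond it the space consists of polynomials. If $s\ge m$, the only $C^m$ functions in $B^s_{p,q,m}(I^d)$ are polynomials, so smooth wavelets are of no use. Throughout, we write
$$
\sigma:=d\max(1/p-1,0).
$$

The case $m=1$ was treated by Oswald \cite[Theorem 1]{Os}. He proved that the Haar wavelet system $H^d$, enumerated by levels, is an unconditional basis for $s>\sigma$, a conditional basis for $s=\sigma$, $q\le p$, and not a basis otherwise. Our main result extends this to every order. It concerns \emph{Haar-type systems of order $m$}, defined in Section \ref{sec21}. These are orthonormal systems $\Psi=\bigcup_{k\ge0}\Psi_k$ of $C^{m-2}$ splines of \emph{total} degree at most $m-1$, in which the functions of level $k$ have supports of diameter $O(b^{-k})$ for some integer $b\ge2$. The system $H^d$ is of Haar type of order $1$.

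\begin{theo}\label{theo1}
For all $m,d\ge1$ there exists a Haar-type system of order $m$ on $I^d$. Every such system $\Psi$, enumerated by levels, has the following properties in the range \eqref{PR}.

a) If $s>\sigma$, then $\Psi$ is an unconditional Schauder basis in $B^s_{p,q,m}(I^d)$, and
\begin{equation}\label{Iso}
\|f\|_{B^s_{p,q,m}}\approx\Big(\sum_{k=0}^\infty b^{k(s+d/2-d/p)q}\Big(\sum_{\psi\in\Psi_k}|\ip f\psi|^p\Big)^{q/p}\Big)^{1/q}.
\end{equation}
The coefficient map is onto the corresponding sequence space.

b) If $s=\sigma$ and $q\le p$, then $\Psi$ is a conditional Schauder basis in $B^s_{p,q,m}(I^d)$.

c) For all remaining parameters, $\Psi$ is not a Schauder basis in $B^s_{p,q,m}(I^d)$.
\end{theo}

No other system is unconditional in a larger part of \eqref{PR}.

\begin{theo}\label{theo2}
Assume \eqref{PR}. The dual of $B^s_{p,q,m}(I^d)$ is $\{0\}$ if $s<\sigma$, or if $s=\sigma$ and $q>1$. It is $L_\infty(I^d)$ if $s=\sigma$ and $q\le1$. The space $B^s_{p,q,m}(I^d)$ has an unconditional basis if and only if $s>\sigma$.
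\end{theo}

For the Haar system itself we also remove the assumption on the ordering. Theorem \ref{theo3} in Section \ref{sec61} characterizes the enumerations of $H^d$ that are Schauder bases for $s=\sigma$. The answers for $q<p$ and for $q=p$ are different.

We now compare these statements with earlier work. Orthogonal spline systems for $d=1$, $p<1$ were studied in \cite{Os81}, and the triviality of the dual for $m=1$ is \cite[Theorem 2]{Os}. For the Haar system in the Fourier-analytic spaces see \cite{Tr10,GSU}. In \cite[Section 5.1]{Os}, an analog of Theorem \ref{theo1} for $s<\min(m,m-1+1/p)$ is announced, with an outline of the proof, for wavelets built from tensor products of splines. For $m,d\ge2$ these wavelets do not belong to the space if
\begin{equation}\label{Open}
m\le s<m-1+1/p,\qquad 0<p<1 .
\end{equation}
The existence of spline bases in the range \eqref{Open} is left open there, with candidates suggested for $m=2$ and for $m=3$, $d=2$. Theorem \ref{theo1} supplies such bases for all $m$ and $d$.

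The difficulty is to find spaces of splines of maximal smoothness that are nested and have stable local bases. Even without nestedness this is delicate, see \cite{LMS} for bivariate $C^2$ cubics. Box splines with directions in general position have the right degree and smoothness and are refinable, but their shifts are linearly dependent when $d\ge2$, $m\ge3$. We show that one suitable refinement removes all local dependencies (Lemma \ref{lem3}). This extends the local linear independence of unimodular box splines, due to Dahmen and Micchelli \cite{DM} and Jia \cite{Jia}. We then obtain orthogonality by adding functions supported in single cells. That idea comes from the intertwining method of Donovan, Geronimo, and Hardin \cite{DGH1,DGH2}, who used it for univariate and for bivariate piecewise linear splines. Once the system is available, our estimates follow the approach of \cite{DP,Os}, and the test functions in Section \ref{sec5} are adapted from those in \cite{Os}.

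Section \ref{sec2} contains definitions and approximation estimates, and Section \ref{sec3} the construction. The positive and negative assertions are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} treats rearrangements of $H^d$ and comments on the scope of the results.

\section{Definitions and auxiliary results}\label{sec2}
Functions are real-valued, and the domain $I^d$ is usually omitted. The constants $c,C>0$, and those implied by $\approx$, may depend on $m,d,p,q,s$ and the system, but not on levels or functions. We write $\Pi_{m-1}$ for the polynomials of total degree at most $m-1$, and $Q=(0,1)^d$.

\subsection{Haar-type systems}\label{sec21}
A \emph{spline of order $m$} on a cube is a $C^{m-2}$ function that agrees with an element of $\Pi_{m-1}$ on each cell cut out by finitely many hyperplanes, its knot hyperplanes. For $m=1$ no continuity is required. Such a spline belongs to $W^{m-1}_\infty$. Given an integer $b\ge2$, let $T_k$ be the set of cubes $\Delta=b^{-k}(i+Q)\subset I^d$, $i\in\Z^d$, and put $A_\Delta x=b^{-k}(i+x)$.

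Let $\Psi$ be an orthonormal system in $L_2$, split into finite blocks $\Psi_k$, $k\ge0$, and let $U_k=\spn(\Psi_0\cup\dots\cup\Psi_k)$. We call $\Psi$ a \emph{Haar-type system of order $m$} if there are integers $b\ge2$, $K\ge1$ and a finite-dimensional space $G$ of splines of order $m$ on $Q$ such that the following holds for all $k$.
\begin{itemize}
\item[(H1)] $U_k$ contains $\Pi_{m-1}$ and consists of splines of order $m$ on $I^d$. Moreover, $g\circ A_\Delta\in G$ for all $g\in U_k$, $\Delta\in T_k$.
\item[(H2)] $U_k$ has an orthonormal basis $\Phi_k$ such that every function in $\Phi_k\cup\Psi_k$ has a support of diameter at most $Kb^{-k}$.
\end{itemize}
An enumeration \emph{by levels} lists $\Psi_k$ before $\Psi_{k+1}$, in any order within the blocks. For the $L_2$-normalized system $H^d$ we have $b=2$, $G$ consists of the constants, and $\Phi_k$ of the normalized characteristic functions of the cubes in $T_k$.

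Since $\dim G<\infty$, scaling gives, for $0<p<\infty$,
\begin{equation}\label{Inv}
\|D^\alpha g\|_{L_\infty(\Delta)}\le Cb^{k(|\alpha|+d/p)}\|g\|_{L_p(\Delta)},\qquad g\in U_k,\ \Delta\in T_k,\ |\alpha|\le m-1 .
\end{equation}
In particular, $\|\theta\|_{L_\infty}\le Cb^{kd/2}$ for $\theta\in\Phi_k\cup\Psi_k$. Let $\Theta$ be $\Phi_k$ or $\Psi_k$. The members of $\Theta$ that do not vanish identically on a given $\Delta\in T_k$ are linearly independent and live on at most $(2K+3)^d$ cubes of $T_k$. Hence there are at most $(2K+3)^d\dim G$ of them. This bounded overlap implies
\begin{equation}\label{Syn}
\Big\|\sum_{\theta\in\Theta}c_\theta\theta\Big\|_{L_p}\le Cb^{kd(1/2-1/p)}\Big(\sum_{\theta\in\Theta}|c_\theta|^p\Big)^{1/p}.
\end{equation}

\subsection{Function spaces}\label{sec22}
Let $\Delta^m_y$ be the $m$-th forward difference with step $y\in\R^d$. For a cube $\Omega$ put $\Omega_{y,m}=\{x\in\Omega:x+my\in\Omega\}$, and let $\omega_m(t,f)_p=\sup_{|y|\le t}\|\Delta_y^mf\|_{L_p(I^d_{y,m})}$. The quasi-Banach space $B=B^s_{p,q,m}$ consists of the $f\in L_p$ with
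$$
\|f\|_B:=\Big(\|f\|_{L_p}^q+\int_0^1t^{-sq-1}\omega_m(t,f)_p^q\,dt\Big)^{1/q}<\infty .
$$
The functional $\|\cdot\|_B^{\min(p,q,1)}$ is subadditive. Since $\omega_m(2t,f)_p\le C\omega_m(t,f)_p$, we have
\begin{equation}\label{Disc}
\|f\|_B\approx\|f\|_{L_p}+\big\|\big(b^{ks}\omega_m(b^{-k},f)_p\big)_{k\ge0}\big\|_{\ell_q}.
\end{equation}

We use Whitney's inequality in its integral form, see \cite[Appendix]{HN} and the earlier papers \cite{Br,SO}. For $0<p<\infty$, a cube $\Omega$, and $f\in L_p(\Omega)$, there is $\pi\in\Pi_{m-1}$ with
\begin{equation}\label{Wh}
\|f-\pi\|_{L_p(\Omega)}^p\le \frac{C(m,d,p)}{|\Omega|}\int_{|y|\le\operatorname{diam}\Omega}\|\Delta_y^mf\|^p_{L_p(\Omega_{y,m})}\,dy .
\end{equation}
We also use the discrete Hardy inequality. For nonnegative sequences and $\gamma,\delta>0$,
\begin{equation}\label{Hardy}
a_k^\gamma\le\sum_{l\ge0}b^{-\delta|k-l|}c_l^\gamma\quad(k\ge0)\qquad\Longrightarrow\qquad\|a\|_{\ell_q}\le C_{\gamma,\delta}\|c\|_{\ell_q}.
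\end{equation}
From now on $\gamma=\min(p,1)$ and $\rho=m-1+1/p$.

\subsection{Spline $L_p$-approximation}\label{sec23}
Fix a Haar-type system of order $m$, and put $E_k(f)_p=\min_{g\in U_k}\|f-g\|_{L_p}$.

\begin{lem}\label{lem1}
For $0<p<\infty$, $f\in L_p$, $g\in U_k$, and $t>0$,
\begin{align}
E_k(f)_p&\le C\omega_m(b^{-k},f)_p,\label{Jack}\\
\omega_m(t,g)_p&\le C\min(1,b^kt)^{\rho}\|g\|_{L_p}.\label{Bern}
\end{align}
\end{lem}
\begin{proof}
For $\Delta\in T_k$ choose a closed cube $\Delta^*\subset I^d$ of side $\min(1,(2K+3)b^{-k})$ that contains all cubes of $T_k$ within distance $Kb^{-k}$ of $\Delta$. Let $\pi_\Delta$ be the polynomial from \eqref{Wh} for $\Delta^*$, and put $e_\Delta=\|f-\pi_\Delta\|_{L_p(\Delta^*)}$. The cubes $\Delta^*$ have bounded overlap, so
$$
\sum_{\Delta\in T_k}e_\Delta^p\le C\omega_m(b^{-k},f)_p^p .
$$
For $\phi\in\Phi_k$ fix $\Delta_\phi\in T_k$ with $\phi|_{\Delta_\phi}\ne0$, and set $f_k=\sum_\phi\ip{\pi_{\Delta_\phi}}\phi\phi$. Since $\pi_\Delta\in U_k$, we have $f_k-\pi_\Delta=\sum_\phi\ip{\pi_{\Delta_\phi}-\pi_\Delta}\phi\phi$. If $\phi|_\Delta\ne0$, then $\supp\phi\subset\Delta^*$ and $\Delta\subset\Delta_\phi^*$. The equivalence of quasi-norms on $\Pi_{m-1}$ then gives
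$$
\|\ip{\pi_{\Delta_\phi}-\pi_\Delta}\phi\phi\|_{L_p}\le Cb^{-kd/p}\|\pi_{\Delta_\phi}-\pi_\Delta\|_{L_\infty(\Delta^*)}\le C\|\pi_{\Delta_\phi}-\pi_\Delta\|_{L_p(\Delta)}\le C(e_\Delta+e_{\Delta_\phi}).
$$
Thus $\|f-f_k\|_{L_p(\Delta)}^p\le C(e_\Delta^p+\sum_{\phi|_\Delta\ne0}e_{\Delta_\phi}^p)$. Summing over $\Delta$ and using bounded overlap proves \eqref{Jack}.

For \eqref{Bern} we may assume $|y|\le t\le b^{-k}/m$. Let $\tilde\Delta$ be the closure of the union of $\Delta\in T_k$ and its neighbors in $T_k$. For $x\in\Delta\cap I^d_{y,m}$ the segment $[x,x+my]$ lies in $\tilde\Delta$. By (H1), $g|_{\tilde\Delta}$ has a bounded number of knot hyperplanes. Its pieces have total degree less than $m$, so $\Delta_y^mg(x)=0$ unless $x$ is within distance $mt$ of one of these hyperplanes. Such points $x\in\Delta$ form a set of measure at most $Ctb^{-k(d-1)}$. Almost everywhere on this set, \eqref{Inv} gives
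$$
|\Delta_y^mg(x)|\le Ct^{m-1}\max_{|\alpha|=m-1}\|D^\alpha g\|_{L_\infty(\tilde\Delta)}\le C(b^kt)^{m-1}b^{kd/p}\|g\|_{L_p(\tilde\Delta)}.
$$
Integrate the $p$-th power and sum over $\Delta$.
\end{proof}

By \eqref{Jack}, $\spn\Psi$ is dense in every $L_p$, $0<p<\infty$.

\begin{lem}\label{lem2}
Assume \eqref{PR}. A function $f$ belongs to $B$ if and only if it has an $L_p$-convergent representation
\begin{equation}\label{Rep}
f=\sum_{l=0}^\infty g_l,\qquad g_l\in U_l,\qquad c_l:=b^{ls}\|g_l\|_{L_p},\qquad (c_l)\in\ell_q .
\end{equation}
The infimum of $\|(c_l)\|_{\ell_q}$ over these representations is equivalent to $\|f\|_B$. Every such series converges in $B$. In particular, $\spn\Psi$ is dense in $B$.
\end{lem}
\begin{proof}
Given $f\in B$, let $f_l\in U_l$ be a best approximation, and put $g_0=f_0$, $g_l=f_l-f_{l-1}$. Then $\|(c_l)\|_{\ell_q}\le C\|f\|_B$ by \eqref{Jack} and \eqref{Disc}.

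Conversely, a series with $(c_l)\in\ell_q$ converges in $L_p$ because $s>0$, and its sum satisfies $\|f\|_{L_p}\le C\|(c_l)\|_{\ell_q}$. By \eqref{Bern},
$$
\big(b^{ks}\omega_m(b^{-k},f)_p\big)^\gamma\le C\sum_{l\le k}b^{-(k-l)(\rho-s)\gamma}c_l^\gamma+C\sum_{l>k}b^{-(l-k)s\gamma}c_l^\gamma .
$$
Now \eqref{Hardy} gives $\|f\|_B\le C\|(c_l)\|_{\ell_q}$. The same bound for the tails proves convergence in $B$.
\end{proof}

For $g\in U_l$ we have $\|g\|_{L_1}\le Cb^{l\sigma}\|g\|_{L_p}$, by \eqref{Inv} if $p<1$ and trivially if $p\ge1$. Lemma \ref{lem2} therefore yields the continuous embedding
\begin{equation}\label{Emb}
B\subset L_1\qquad\text{if } s>\sigma,\ \text{ or if } s=\sigma \text{ and } q\le1 .
\end{equation}

\subsection{Schauder basis property}\label{sec24}
We use the standard criterion, see \cite[Lemma 3]{Os}. A sequence $(f_n)$ with dense span in a quasi-Banach space is a Schauder basis exactly when it has continuous biorthogonal functionals $\lambda_n$ and the operators $f\mapsto\sum_{n\in J}\lambda_n(f)f_n$ are uniformly bounded over the initial segments $J$ of $\mathbb N$. It is unconditional exactly when they are uniformly bounded over all finite sets $J$.

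In the cases \eqref{Emb}, the functionals $\ip\cdot\psi$ are continuous on $B$. By density they are the only possible biorthogonal functionals for $\Psi$. For finite $J\subset\Psi$ we write $P_Jf=\sum_{\psi\in J}\ip f\psi\psi$. We denote by $P_kf=\sum_{\phi\in\Phi_k}\ip f\phi\phi$ the orthogonal projector onto $U_k$, and put $P_{-1}=0$.

\section{Proofs: Existence of Haar-type systems}\label{sec3}

\subsection{Box splines after one refinement}
Let $\Xi$ be the integer matrix with the columns $(1,i,\dots,i^{d-1})^T$, $i=1,\dots,d+m-1$. Any $d$ of them are linearly independent. Below, $Y$ denotes a matrix formed by $n\ge d$ of these columns. The box spline $M_Y$ is the density of the image of Lebesgue measure on $[0,1]^n$ under $t\mapsto Yt$. Let $\mathcal H$ be the union of all integer translates of the hyperplanes spanned by $d-1$ columns of $\Xi$. For an arbitrary $c:\Z^d\to\R$ put $M_Y*c=\sum_ic(i)M_Y(\cdot-i)$ and $\nabla_\xi c=c-c(\cdot-\xi)$. The following facts are standard, see \cite{BHR}.
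\begin{itemize}
\item[(B1)] $M_Y$ has support $Z_Y=Y[0,1]^n$ and is positive in its interior, and $\partial Z_Y\subset\mathcal H$. On each component of $\R^d\setminus\mathcal H$ it is a polynomial of total degree at most $n-d$. If $n>d$, then $M_Y\in C^{n-d-1}$.
\item[(B2)] If $n>d$ and $\xi$ is a column of $Y$, then $D_\xi(M_Y*c)=M_{Y\setminus\xi}*\nabla_\xi c$.
\item[(B3)] For every integer $r\ge1$, we have $M_Y=r^{d-n}\sum_{a\in\{0,\dots,r-1\}^n}M_Y(r\cdot-Ya)$.
\item[(B4)] For $M:=M_\Xi$ we have $M*1=1$, and the space $V$ of all functions $M*c$ contains $\Pi_{m-1}$.
\end{itemize}
Thus $V^{(r)}:=\{f(r\cdot):f\in V\}$ consists locally of splines of order $m$, and $V^{(r)}\subset V^{(r')}$ whenever $r$ divides $r'$.

Let $N\ge1$ be a common multiple of all $d\times d$ minors of $\Xi$. By Cramer's rule, $N\Z^d\subset Y\Z^n$. By (B3),
\begin{equation}\label{Sub}
M_Y*c=(M_Y*S_Yc)(N\cdot),\qquad S_Yc(j):=N^{d-n}\sum_{Ni+Ya=j}c(i),
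\end{equation}
where the sum is over $i\in\Z^d$ and $a\in\{0,\dots,N-1\}^n$. In particular, $S_Yc$ vanishes outside the lattice $Y\Z^n$. For $n>d$, telescoping in the coordinate of $a$ that belongs to $\xi$ gives
\begin{equation}\label{Comm}
N\nabla_\xi S_Yc=S_{Y\setminus\xi}\nabla_\xi c .
\end{equation}
In general the function $M_Y*c$ does not determine $c$. It does determine $S_Yc$, even locally.

\begin{lem}\label{lem3}
Suppose that $M_Y*c=0$ almost everywhere near a point $x$, and that $z:=Nx\notin\mathcal H$. Then $S_Yc(j)=0$ for all $j\in\Z^d$ with $z-j\in Z_Y$.
\end{lem}
\begin{proof}
We use induction on $n$. Put $u=S_Yc$ and $\Lambda=\{j\in Y\Z^n:z-j\in Z_Y\}$. By \eqref{Sub},
$$
\sum_{j\in\Lambda}u(j)M_Y(z-j)=0,
$$
and all weights $M_Y(z-j)$ in this sum are positive by (B1). So it suffices to show that $u$ is constant on $\Lambda$.

Let $F=\{t\in\R^n:Yt=z\}$, and $C_a=a+[0,1]^n$ for $a\in\Z^n$. Then $Ya\in\Lambda$ if and only if $C_a$ meets $F$. Call two cubes adjacent if they have a common facet that meets $F$. Any two cubes that contain a given point of $F$ are joined by a chain of adjacent cubes. Since $F$ is connected and the cubes form a locally finite closed cover, the same holds for any two cubes that meet $F$.

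Consider adjacent cubes $C_a$ and $C_{a-e}$, where $e$ is a coordinate vector. Put $\xi=Ye$ and $j=Ya$. Their common facet meets $F$, which means that
$$
z-j\in(Y\setminus\xi)[0,1]^{n-1}.
$$
For $n=d$ this contradicts $z\notin\mathcal H$, so in that case only one cube meets $F$. For $n>d$, (B2) shows that $M_{Y\setminus\xi}*\nabla_\xi c$ vanishes almost everywhere near $x$. The induction hypothesis and \eqref{Comm} give $u(j)=u(j-\xi)$. Hence $u(Ya)$ is constant along chains of adjacent cubes, and $u$ is constant on $\Lambda$.
\end{proof}

Write $S=S_\Xi$ and $M_j=M(N\cdot-j)$. Let $\Gamma$ be the finite set of $j\in\Z^d$ with $M_j|_Q\ne0$, and let $V_Q$ be the finite-dimensional space of restrictions of $V$ to $Q$. For each $j\in\Gamma$ there is $x\in Q$ with $Nx\notin\mathcal H$ and $Nx-j\in Z_\Xi$. By Lemma \ref{lem3}, the formula
$$
\mu_j\big((M*c)|_Q\big):=Sc(j),\qquad j\in\Gamma,
$$
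therefore defines linear functionals on $V_Q$. By \eqref{Sub},
\begin{equation}\label{Can}
f=\sum_{j\in\Gamma}\mu_j(f)M_j\quad\text{on }Q,\qquad f\in V_Q .
\end{equation}

\subsection{Nested spaces with local orthonormal bases}
Let $\mathcal B$ be the span of all functions $M(r\cdot-j)$, $r\in\mathbb N$, $j\in\Z^d$, whose support lies in the open cube $Q$. This space is dense in $L_2(Q)$. Indeed, for continuous $f$ with compact support in $Q$, the sums $\sum_jf(j/r)M(r\cdot-j)$ belong to $\mathcal B$ for large $r$ and converge uniformly to $f$.

\begin{lem}\label{lem4}
There are $\varepsilon>0$ and $\eta_j\in\mathcal B$, $j\in\Gamma$, such that the functions $v_j=M_j|_Q+\eta_j$ satisfy, in $L_2(Q)$,
$$
\ip{v_i}{v_j}=\varepsilon\delta_{ij},\qquad \ip f{v_j}=\varepsilon\mu_j(f)\quad(f\in V_Q).
$$
\end{lem}
\begin{proof}
Let $P$ be the orthogonal projector onto $V_Q$, and let $g_j\in V_Q$ represent $\mu_j$. Since $\mathcal B$ is dense, $P\mathcal B=V_Q$. Fix a linear map $L:V_Q\to\mathcal B$ with $PL=\mathrm{Id}$. Given $\varepsilon>0$, use density again to choose $u_j'\in M_j|_Q+\mathcal B$ with $\|u_j'\|_{L_2}\le\varepsilon$, and put
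$$
u_j=u_j'+L(\varepsilon g_j-Pu_j').
$$
Then $Pu_j=\varepsilon g_j$ and $\|u_j\|_{L_2}\le C\varepsilon$, with $C$ independent of $\varepsilon$. Fix $\varepsilon$ so small that the matrix $(\varepsilon\delta_{ij}-\ip{u_i}{u_j})_{i,j\in\Gamma}$ is positive definite.

The elements of $\mathcal B$ orthogonal to $V_Q$ and to all $u_i$ form an infinite-dimensional space. It therefore contains functions $w_j$, $j\in\Gamma$, that have this matrix as their Gram matrix. Take $v_j=u_j+w_j$.
\end{proof}

For $f\in V_Q$, the function
\begin{equation}\label{Res}
f-\sum_{j\in\Gamma}\mu_j(f)v_j
\end{equation}
belongs to $\mathcal B$ by \eqref{Can}, and is orthogonal to all $v_j$ by Lemma \ref{lem4}. Choose a finite-dimensional space $W\subset\mathcal B$, $W\neq\{0\}$, that contains all functions \eqref{Res} and is orthogonal to all $v_j$. Put
$$
G=W\oplus\spn\{v_j:j\in\Gamma\},\qquad D=\dim G .
$$
Fix a multiple $b\ge2D$ of $N$ such that $W$ and all $\eta_j$ lie in $V^{(b)}$. This is possible because only finitely many scales $r$ occur in these functions.

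Next we join the cells. For $j\in\Z^d$ define
$$
\varphi_j=M_j+\sum_{i\in\Z^d:\ j-Ni\in\Gamma}\eta_{j-Ni}(\cdot-i).
$$
On $i+Q$ this function equals $v_{j-Ni}(\cdot-i)$ if $j-Ni\in\Gamma$, and vanishes otherwise. Let $\Phi$ consist of all $\varphi_j$ and all integer translates of an orthonormal basis of $W$. Then $\Phi\subset V^{(b)}$, the supports have uniformly bounded diameters, and distinct members of $\Phi$ are orthogonal \emph{on each cube} $i+Q$.

Let $U$ be the space of all (locally finite) linear combinations of $\Phi$. We claim that $V\subset U$. For $f=M*c$, the restriction of $f-\sum_jSc(j)\varphi_j$ to $Q$ is the function \eqref{Res}, so it lies in $W$. Since $S(c(\cdot+i))=(Sc)(\cdot+Ni)$, its restriction to $i+Q$ is likewise a translate of an element of $W$. This proves the claim, and hence
\begin{equation}\label{Nest}
\Pi_{m-1}\subset U,\qquad \Phi\subset V^{(b)}\subset\{f(b\cdot):f\in U\}.
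\end{equation}

Now let $U_k=\{f(b^k\cdot)|_{I^d}:f\in U\}$. Let $\Phi_k$ consist of the nonzero functions $\varphi(b^k\cdot)|_{I^d}$, $\varphi\in\Phi$, normalized in $L_2$. Orthogonality on each cube makes $\Phi_k$ an orthonormal basis of $U_k$, with supports of diameter at most $Cb^{-k}$. By \eqref{Nest}, we have $U_k\subset U_{k+1}$, and (H1) holds.

\subsection{Local bases of the orthogonal complements}
Put $\Psi_0=\Phi_0$. It remains to find an orthonormal basis $\Psi_{k+1}$ of $U_{k+1}\ominus U_k$ with supports of diameter at most $Cb^{-k}$. We use a Householder reflection.

Assign to each $\phi\in\Phi_k$ a cube $\Delta_\phi\in T_k$ with $\phi|_{\Delta_\phi}\ne0$. By orthogonality on cubes, at most $D$ functions are assigned to the same cube. For $\Delta\in T_k$, let $W_\Delta$ be the span of those members of $\Phi_{k+1}$ that come from $W$ and are supported in $\Delta$. Then $\dim W_\Delta=b^d\dim W\ge2D$. Orthogonality to $U_k$ imposes at most $D$ linear conditions on $W_\Delta$. We can therefore choose orthonormal functions
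$$
\phi'\in W_{\Delta_\phi},\qquad\phi'\perp U_k\qquad(\phi\in\Phi_k).
$$
By changing the orthonormal basis within each $W_\Delta$, we turn $\Phi_{k+1}$ into an orthonormal basis $\Phi_{k+1}'$ of $U_{k+1}$ that contains all $\phi'$. Its supports have diameter at most $Cb^{-k}$.

The functions $(\phi-\phi')/\sqrt2$ are orthonormal. Hence
$$
Rg=g-\sum_{\phi\in\Phi_k}\ip g{\phi-\phi'}(\phi-\phi')
$$
defines an orthogonal map of $U_{k+1}$ onto itself, and $R\phi'=\phi$. It follows that
$$
\Psi_{k+1}:=\big\{R\theta:\ \theta\in\Phi'_{k+1}\setminus\{\phi':\phi\in\Phi_k\}\big\}
$$
is an orthonormal basis of $U_{k+1}\ominus U_k$. For these $\theta$ we have $R\theta=\theta-\sum_\phi\ip\theta\phi(\phi-\phi')$. Only those $\phi$ whose support meets that of $\theta$ contribute, and $\supp\phi'\subset\Delta_\phi$. So $\supp R\theta$ has diameter at most $Cb^{-k}$, and (H2) holds for a suitable $K$. This proves the existence statement in Theorem \ref{theo1}.

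\section{Proofs: Sufficient conditions}\label{sec4}
Let $\Psi$ be any Haar-type system of order $m$, and let $\Theta$ be $\Phi_k$ or $\Psi_k$. Both positive results rest on the estimate
\begin{equation}\label{Ana}
b^{kd(1/2-1/p)}\Big(\sum_{\theta\in\Theta}|\ip g\theta|^p\Big)^{1/p}\le Cb^{(l-k)\sigma}\|g\|_{L_p},\qquad g\in U_l,\quad l\ge k .
\end{equation}
To prove it, note that by $\|\theta\|_{L_\infty}\le Cb^{kd/2}$ and bounded overlap the left side is at most
$$
Cb^{kd(1-1/p)}\Big(\sum_{\Delta\in T_k}\|g\|_{L_1(\Delta)}^p\Big)^{1/p}.
$$
For $p\ge1$ apply H\"older's inequality. For $p<1$ the sum can only increase when $T_k$ is replaced by $T_l$, and \eqref{Inv} gives $\|g\|_{L_1(\Delta)}\le Cb^{l\sigma}\|g\|_{L_p(\Delta)}$ for $\Delta\in T_l$.

In the next two subsections we represent $f\in B$ as in \eqref{Rep}, with $\|(c_l)\|_{\ell_q}\le C\|f\|_B$. By \eqref{Emb}, the series converges in $L_1$.

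\subsection{The case $s=\sigma$, $q\le p$}
Here $p<1$. Every partial sum operator has the form $P=P_{k-1}+P_J$ with $J\subset\Psi_k$. For $l<k$ we have $Pg_l=g_l$. For $l\ge k$, apply \eqref{Syn} and \eqref{Ana} to $\Phi_{k-1}$ and $\Psi_k$ to get $b^{k\sigma}\|Pg_l\|_{L_p}\le Cc_l$. Thus $Pf=\sum_{l<k}g_l+\tilde g$, where $\tilde g=\sum_{l\ge k}Pg_l\in U_k$ satisfies
$$
b^{k\sigma}\|\tilde g\|_{L_p}\le C\Big(\sum_{l\ge k}c_l^p\Big)^{1/p}\le C\Big(\sum_{l\ge k}c_l^q\Big)^{1/q}.
$$
Lemma \ref{lem2} gives $\|Pf\|_B\le C\|f\|_B$, so $\Psi$ is a Schauder basis. That it is conditional follows from Theorem \ref{theo2}, which is proved in Section \ref{sec51}.

\subsection{Unconditionality}
Let $s>\sigma$, and write the right side of \eqref{Iso} as $\|(a_k)\|_{\ell_q}$, where
$$
a_k=b^{k(s+d/2-d/p)}\Big(\sum_{\psi\in\Psi_k}|\ip f\psi|^p\Big)^{1/p}.
$$
Since $g_l\perp\Psi_k$ for $l<k$, estimate \eqref{Ana} gives
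$$
a_k^\gamma\le C\sum_{l\ge k}b^{-(l-k)(s-\sigma)\gamma}c_l^\gamma .
$$
By \eqref{Hardy}, the coefficient map is bounded from $B$ into the sequence space in \eqref{Iso}. By \eqref{Syn} and Lemma \ref{lem2}, the map $(c_\psi)\mapsto\sum_k\sum_{\psi\in\Psi_k}c_\psi\psi$ is bounded in the opposite direction. The two maps are inverse to each other on finite expansions, which are dense on both sides. So they are mutually inverse isomorphisms. The unit vectors are an unconditional basis of the sequence space, and Theorem \ref{theo1}\,a) follows.

\section{Proofs: Necessary conditions}\label{sec5}
In this section $s\le\sigma$, so $p<1$. All points $y\in I^d$ are taken outside the null set formed by the knot hyperplanes of $\Psi$ and the faces of the cubes in all $T_k$. Our test functions are built from the reproducing kernels
$$
a_{k,y}:=\sum_{\phi\in\Phi_k}\phi(y)\phi\in U_k .
$$
They satisfy $\ip g{a_{k,y}}=g(y)$ for $g\in U_k$. Consequently $\int a_{k,y}=1$, and $P_ka_{l,y}=a_{k,y}$ for $l\ge k$. The function $a_{k,y}$ is bounded by $Cb^{kd}$ and vanishes at distance greater than $Kb^{-k}$ from $y$. Together with $1\le\|a_{k,y}\|_{L_\infty}^{1-p}\|a_{k,y}\|_{L_p}^p$, this gives
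\begin{equation}\label{Ker}
b^{k\sigma}\|a_{k,y}\|_{L_p}\approx1 .
\end{equation}

\subsection{Proof of Theorem \ref{theo2}}\label{sec51}
Let $\lambda\in B'$ and $g\in U_k$. For $l\ge k$, expansion in $\Phi_l$ gives $\lambda(g)=\int g(y)\lambda(a_{l,y})\,dy$. Average this identity over $l=k+1,\dots,k+n$, and bound $\|\sum_la_{l,y}\|_B$ by Lemma \ref{lem2} and \eqref{Ker}. We obtain
\begin{equation}\label{Dual}
|\lambda(g)|\le C\|\lambda\|\,\|g\|_{L_1}\,\frac1n\Big(\sum_{l=k+1}^{k+n}b^{l(s-\sigma)q}\Big)^{1/q}.
\end{equation}
If $s<\sigma$, or if $s=\sigma$ and $q>1$, the right side tends to zero as $n\to\infty$. Then $\lambda=0$ by density, and $B$ has no Schauder basis.

Now let $s=\sigma$, $q\le1$. With $n=1$, \eqref{Dual} shows that $\lambda$ is represented on $\spn\Psi$ by a function of $L_\infty$-norm at most $C\|\lambda\|$. By \eqref{Emb} and density, $B'=L_\infty$ with equivalent norms.

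Suppose that $B$ has an unconditional basis $(f_n)$. We use the standard passage to the Banach envelope. The coefficient functionals belong to $L_\infty$, so the projections $R_J$ onto finitely many basis elements act on $L_1$. For $h\in L_\infty$, the functional $f\mapsto\ip{R_Jf}h$ has norm at most $C\|h\|_{L_\infty}$ on $B$, uniformly in $J$. By the preceding paragraph the same holds on $L_1$. Hence the $R_J$ are uniformly bounded on $L_1$. Since $B$ is continuously and densely embedded in $L_1$, the sequence $(f_n)$ is an unconditional basis of $L_1$. No such basis exists \cite[Theorem II.13]{KS}. Together with Theorem \ref{theo1}\,a), this proves Theorem \ref{theo2}.

\subsection{The case $s=\sigma$, $p<q\le1$}
Let $r=Kb^{-k}$, and fix a vector $z$ with $|z|=3r$. For large $k$, choose $n\ge cb^{kd}$ points $y_1,\dots,y_n$ whose distances from one another and from $\partial I^d$ exceed $(3m+2)r$. Put
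$$
f=\sum_{i=1}^na_{k+i,y_i},\qquad\text{so that}\qquad P_kf=\sum_{i=1}^na_{k,y_i}.
$$
Lemma \ref{lem2} and \eqref{Ker} give $\|f\|_B\le Cn^{1/q}$. If $|x-y_i|\le r$, then the points $x+z,\dots,x+mz$ lie in $I^d$ and outside the support of $P_kf$. Hence $|\Delta_z^mP_kf(x)|=|a_{k,y_i}(x)|$ for these $x$. By \eqref{Disc} and \eqref{Ker},
$$
\|P_kf\|_B\ge cb^{k\sigma}\omega_m(3r,P_kf)_p\ge cn^{1/p}.
$$
Thus $\|P_k\|_{B\to B}\ge cb^{kd(1/p-1/q)}\to\infty$, and $\Psi$ is not a Schauder basis. The proof of Theorem \ref{theo1} is complete.

\section{Remarks and extensions}\label{sec6}

\subsection{Arbitrary enumerations of the Haar system}\label{sec61}
Let $m=1$, $b=2$, and $\Psi=H^d$. This system consists of $\chi_{I^d}$ and, for each dyadic cube $\Delta$, a set $H(\Delta)$ of $2^d-1$ functions. They have mean zero, vanish outside $\Delta$, and take a constant value $\pm|\Delta|^{-1/2}$ on each child of $\Delta$.

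Let $J\subset H^d$ be finite. Call a cube $\Delta\in T_l$, $l\ge1$, with parent $\hat\Delta$ a \emph{break} of $J$ if $J$ contains some but not all members of $H(\Delta)\cup H(\hat\Delta)$. Let $\beta(J)$ be the largest number of breaks with a common point. Let $\tau(J)$ be the number of levels $l$ for which $T_l$ contains a break.

\begin{theo}\label{theo3}
Let $(d-1)/d<p<1$ and $0<q\le1$. Consider an arbitrary enumeration of $H^d$, with initial segments $J_n$, and the space $B=B^{d(1/p-1)}_{p,q,1}(I^d)$.

a) For $q<p$, it is a Schauder basis in $B$ if and only if $\sup_n\tau(J_n)<\infty$.

b) For $q=p$, it is a Schauder basis in $B$ if and only if $\sup_n\beta(J_n)<\infty$.

c) For $q>p$, it is not a Schauder basis in $B$.
\end{theo}

The number $\beta(J)$ is a version of the variation along branches that Semenov and Uksusov \cite{SU} used to describe the Haar multipliers of $L_1$. Sufficient conditions on enumerations in the Fourier-analytic Besov spaces are given in \cite{GSU}.

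\begin{proof}
Let $\Delta_l(y)$ be the cube of $T_l$ that contains $y$. Then $a_{l,y}=2^{ld}\chi_{\Delta_l(y)}$. Put
$$
u_{l,y}=\sum_{h\in J\cap H(\Delta_l(y))}h(y)h\in U_{l+1}.
$$
We have $|u_{l,y}|\le2^da_{l,y}$, and $u_{l,y}=a_{l+1,y}-a_{l,y}$ if $H(\Delta_l(y))\subset J$.

\emph{Step 1. Upper bounds.} Fix $k$. The function $P_Ja_{k,y}$ equals $\sum_{l<k}u_{l,y}$, plus $\chi_{I^d}$ if $\chi_{I^d}\in J$. Let $L(y)$ consist of $0$, $k$, and those $0<l<k$ for which $\Delta_l(y)$ is a break. Consider consecutive elements $l<l'$ of $L(y)$. If $l'=l+1$, the sum $u_{l,y}+\dots+u_{l'-1,y}$ is a single term in $U_{l'}$. Otherwise $J$ contains all or none of $H(\Delta_l(y))\cup\dots\cup H(\Delta_{l'-1}(y))$, and the sum equals $a_{l',y}-a_{l,y}$ or $0$. Therefore
$$
P_Ja_{k,y}=\sum_{l\in L(y)}r_{l,y},\qquad r_{l,y}\in U_l,\qquad2^{l\sigma}\|r_{l,y}\|_{L_p}\le C .
$$
Every $g\in U_k$ can be written as $\sum_{\Delta\in T_k}c_\Delta a_{k,y_\Delta}$ with $y_\Delta\in\Delta$ and $\|c\|_{\ell_p}=2^{k\sigma}\|g\|_{L_p}$. By Lemma \ref{lem2},
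$$
\|P_Jg\|_B^q\le C\sum_l\Big(\sum_{\Delta:\ l\in L(y_\Delta)}|c_\Delta|^p\Big)^{q/p}.
$$
This is at most $C(2+\tau(J))\|c\|_{\ell_p}^q$. For $q=p$ it is also at most $C(2+\beta(J))\|c\|_{\ell_p}^p$. For $q\le p$ the functional $\|\cdot\|_B^q$ is subadditive, so we can sum these bounds over a representation \eqref{Rep}. This gives $\|P_J\|^q\le C(2+\tau(J))$ for $q<p$, and $\|P_J\|^p\le C(2+\beta(J))$ for $q=p$. Sufficiency in a) and b) follows.

\emph{Step 2. The effect of one break.} Put $F_y=\sum_{h\in J}h(y)h$. If $J\subset U_{k_0}$, then $F_y=P_Ja_{k,y}$ for all $k\ge k_0$. Write $e(f,\Delta)=\inf_{t\in\R}\|f-t\|_{L_p(\Delta)}^p$. By \eqref{Jack} and \eqref{Disc},
\begin{equation}\label{Low}
\|f\|_B^q\ge c\sum_{l\ge1}\Big(2^{l\sigma p}\sum_{\Delta\in T_{l-1}}e(f,\Delta)\Big)^{q/p}.
\end{equation}
We claim that
\begin{equation}\label{Break}
2^{l\sigma p}e(F_y,\Delta_{l-1}(y))\ge c\qquad\text{if $\Delta_l(y)$ is a break.}
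\end{equation}
On $\Omega=\Delta_{l-1}(y)\setminus\Delta_{l+1}(y)$, the function $F_y$ differs by a constant from $u=u_{l-1,y}+u_{l,y}\in U_{l+1}$. The function $u$ has mean zero, vanishes outside $\Delta_{l-1}(y)$, and takes values in $2^{(l-1)d}\Z$. If it were constant on $\Omega$, it would be a multiple of $a_{l+1,y}-a_{l-1,y}$. Comparing Haar coefficients would then show that $\Delta_l(y)$ is not a break. So there are two cubes of $T_{l+1}$ in $\Omega$ on which $F_y$ takes constant values differing by at least $2^{(l-1)d}$. This proves \eqref{Break}.

Now take points $y_i$ and independent random signs $\epsilon_i$. For any functions $F,g$ we have $e(g+F,\Delta)+e(g-F,\Delta)\ge e(F,\Delta)$. Suppose that a break $\Delta\in T_l$ contains one of the $y_i$. Conditioning on all other signs and using \eqref{Break}, we find that
\begin{equation}\label{Rand}
2^{l\sigma p}e\Big(\sum_i\epsilon_iF_{y_i},\hat\Delta\Big)\ge c\qquad\text{with probability at least }1/2 .
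\end{equation}

\emph{Step 3. Lower bounds.} Choose $y$ in $\beta(J)$ breaks. Since $\|a_{k_0,y}\|_B\le C$, \eqref{Low} and \eqref{Break} give $\|P_J\|^q\ge c\beta(J)$. This proves necessity in b).

For a), choose one break on each of the $\tau(J)$ levels, and a point $y_i$ in each chosen break. The function $f=\sum_i\epsilon_ia_{k_0,y_i}\in U_{k_0}$ satisfies $\|f\|_B\le C\tau(J)^{1/p}$. By \eqref{Low} and \eqref{Rand}, the expectation of $\|P_Jf\|_B^q$ is at least $c\tau(J)$. Hence $\|P_J\|\ge c\tau(J)^{1/q-1/p}$, which proves necessity in a).

For c), fix $k$ and take an initial segment $J$ that contains $H(\Delta)$ for all $\Delta\in T_k$. Since $J$ is finite, almost every point lies in a break of level greater than $k$. Let $n_l$ be the number of parents of breaks in $T_l$. Then $\sum_{l>k}n_l2^{-(l-1)d}\ge1$, so $n:=n_l\ge2^{kd-1}$ for some $l$. Choose $y_1,\dots,y_n$ in breaks of this level with distinct parents, and put $f=\sum_i\epsilon_ia_{k_0+i,y_i}$. Then $\|f\|_B\le Cn^{1/q}$. By \eqref{Low} and \eqref{Rand}, the expectation of $\|P_Jf\|_B^p$ is at least $cn$. Thus $\|P_J\|\ge cn^{1/p-1/q}$, which tends to infinity with $k$.
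\end{proof}

The conditions in a) and b) are not equivalent. Suppose that an enumeration lists each set $H(\Delta)$ consecutively, and later than $H(\hat\Delta)$. Then $\beta(J_n)\le2$, so it is a basis for $q=p$. If it makes longer and longer runs down a single branch before filling in the other cubes, then $\tau(J_n)$ is unbounded, and it is not a basis for any $q<p$.

\subsection{The parameter range and the dilation factor}
The difference $\Delta_{ny}^mf$ is a combination of at most $mn$ translates of $\Delta_y^mf$, with coefficients at most $n^{m-1}$. For $p\le1$ this gives $\omega_m(t,f)_p\ge ct^{m-1+1/p}\omega_m(1,f)_p$ for $0<t\le1$. By \eqref{Wh}, $B^s_{p,q,m}$ therefore reduces to $\Pi_{m-1}$ if $s\ge m-1+1/p$, $q<\infty$. For $p>1$ there are further nontrivial spaces, with $m-1+1/p\le s<m$. By Marchaud's inequality they coincide with $B^s_{p,q,m+1}$, so Theorem \ref{theo1} covers them with a system of order $m+1$.

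The dilation factor $b$ obtained in Section \ref{sec3} depends only on $m$ and $d$, but it may be large. Its size plays no role in Theorems \ref{theo1} and \ref{theo2}. We have not determined whether $b=2$ is possible for all $m$ and $d$.

\begin{thebibliography}{99}
\bibitem{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider, \emph{Box Splines}, Springer, New York, 1993.
\bibitem{Br} Yu. A. Brudnyi, A multidimensional analog of a theorem of Whitney, Math. USSR-Sb. 11 (1970), 157--170.
\bibitem{CF} Z. Ciesielski, T. Figiel, Spline bases in classical function spaces on compact $C^\infty$ manifolds I, II, Studia Math. 76 (1983), 1--58, 95--136.
\bibitem{DM} W. Dahmen, C. A. Micchelli, On the local linear independence of translates of a box spline, Studia Math. 82 (1985), 243--263.
\bibitem{DP} R. A. DeVore, V. A. Popov, Interpolation of Besov spaces, Trans. Amer. Math. Soc. 305 (1988), 397--414.
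\bibitem{DGH1} G. C. Donovan, J. S. Geronimo, D. P. Hardin, Intertwining multiresolution analyses and the construction of piecewise-polynomial wavelets, SIAM J. Math. Anal. 27 (1996), 1791--1815.
\bibitem{DGH2} G. C. Donovan, J. S. Geronimo, D. P. Hardin, Compactly supported, piecewise affine scaling functions on triangulations, Constr. Approx. 16 (2000), 201--219.
\bibitem{GSU} G. Garrig\'os, A. Seeger, T. Ullrich, Basis properties of the Haar system in limiting Besov spaces, arXiv:1901.09117.
\bibitem{HN} L. I. Hedberg, Yu. Netrusov, An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation, Mem. Amer. Math. Soc. 188 (2007), no. 882.
\bibitem{Jia} R.-Q. Jia, Local linear independence of the translates of a box spline, Constr. Approx. 1 (1985), 175--182.
\bibitem{KS} B. S. Kashin, A. A. Saakyan, \emph{Orthogonal Series}, Amer. Math. Soc., Providence, 1989.
\bibitem{LMS} T. Lyche, C. Manni, H. Speleers, Construction of $C^2$ cubic splines on arbitrary triangulations, arXiv:2110.07907.
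\bibitem{Os81} P. Oswald, On inequalities for spline approximation and spline systems in the spaces $L_p$ $(0<p<1)$, in: \emph{Approximation and Function Spaces} (Gda\'nsk, 1979), North-Holland, Amsterdam, 1981, 531--552.
\bibitem{Os} P. Oswald, Multivariate Haar systems in Besov function spaces, arXiv:2002.12917.
\bibitem{Ro} S. Ropela, Spline bases in Besov spaces, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 24 (1976), 319--325.
\bibitem{SU} E. M. Semenov, S. N. Uksusov, Multipliers of the Haar series, Siberian Math. J. 53 (2012), 310--315.
\bibitem{SO} \`E. A. Storozhenko, P. Oswald, Jackson's theorem in the spaces $L^p(\R^k)$, $0<p<1$, Siberian Math. J. 19 (1978), 630--639.
\bibitem{Tr78} H. Triebel, On Haar bases in Besov spaces, Serdica 4 (1978), 330--343.
\bibitem{Tr10} H. Triebel, \emph{Bases in Function Spaces, Sampling, Discrepancy, Numerical Integration}, European Mathematical Society, Z\"urich, 2010.
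\end{thebibliography}

\end{document}
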